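# Re-entrant soliton transmission and surface states at the edge of a nonlinear optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bright soliton at the edge of a semi-infinite nonlinear optical lattice is analyzed directly in the Gross–Pitaevskii equation. We prove that a slow soliton obeys Newton's law, with errors bounded uniformly in time, in a potential containing a term that the variational approximation misses. Only the product of the lattice amplitude and the soliton norm must be small. An asymptotically sharp critical velocity follows. For a broad soliton and a lattice that starts at an extremum, the new term is of leading order, and reflection occurs only between two amplitude thresholds. If the lattice starts at a maximum, the leading-order barrier disappears at amplitude $6-12/\sqrt5$. With no smallness assumption, we prove that the lattice phases supporting a surface ground state form a single arc. For the modulation $\gamma_1\theta(x)\sin2x$, $\gamma_1\neq0$, such a state exists at any given norm if and only if $\gamma_1>0$.

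## I. Introduction

A soliton reaching the boundary between two nonlinear media may bounce back, cross it, or stay attached to it. The outcome is usually predicted by treating the soliton as a particle in an effective potential [1,2]. Abdullaev, Galimzyanov, Brtka and Tomio [3] applied this picture to the edge of a nonlinear optical lattice (NOL). From a sech ansatz and simulations they found a surface soliton, and a threshold amplitude above which an incident soliton is reflected. Their barrier for broad solitons is proportional to the lattice amplitude. Further simulations appear in Ref. [4].

Inside an infinite NOL, averaging produces a quintic nonlinearity, as shown by Sakaguchi and Malomed [5]; see also [6]. For linear oscillatory potentials, interface correctors and quadratic effective potentials were derived in Ref. [7]. Leading-order homogenization of an oscillating nonlinearity is proved in Ref. [8].

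Rigorous particle laws are known in neighboring settings. Holmer and Zworski [9] treated a weak point impurity, for logarithmically many crossing times. Abou Salem [10] treated small rough perturbations of the nonlinearity. In both works the potential is the perturbation evaluated on the unperturbed soliton. Muñoz [11] treated slowly varying monotone media. Caliaro and Noja [12] recently proved permanent confinement of sufficiently slow solitons on graphs and by repulsive potentials. None of these results gives the threshold for a lattice of finite amplitude.

Ground states at interfaces of periodic media were studied, at fixed frequency, by Dohnal, Plum and Reichel [13]. Their explicit one-dimensional existence test involves only the linear potentials, which are absent here. Their nonexistence theorem needs pointwise ordered coefficients, which excludes a modulation of zero mean.

Here we derive a second-order particle law for lattices of arbitrary amplitude. It shows when the threshold of Ref. [3] is correct and replaces it when it is not. We also settle the existence of the surface ground state in that model for every norm and amplitude.

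Section II introduces the model and proves the equation of motion. Section III treats the stationary soliton, the reflection threshold and the broad-soliton limit, in that order. Section IV summarizes the results and their limits.

## II. The model

We take the dimensionless Gross–Pitaevskii equation of Ref. [3], with attractive background, zero mean offset and arbitrary lattice phase:
$$
iu_t+u_{xx}+\gamma(x)|u|^2u=0,\qquad \gamma(x)=1+\gamma_1\theta(x)\sin(2x+\delta). \tag{1}
$$
Here $\theta$ is the step function, $\gamma_1>0$ and $\delta\in[-\pi,\pi]$. A negative amplitude in Ref. [3] corresponds to $\delta=\pi$. The coefficient $\gamma$ may change sign. Data in $H^1$ give global solutions in $C(\mathbb R;H^1)\cap C^1(\mathbb R;H^{-1})$, which conserve [14]
$$
N=\int|u|^2dx,\qquad E=\int\Big(|u_x|^2-\tfrac12\gamma|u|^4\Big)dx .
$$

Put $\eta=N/4$, $X=\eta x$, $T=\eta^2t$ and $u=\eta\psi$. Then $\int|\psi|^2dX=4$ and
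$$
i\psi_T+\psi''+(1+h)|\psi|^2\psi=0,\qquad h=\gamma_1\theta(X)\sin(2X/\eta+\delta). \tag{2}
$$
The unperturbed soliton is $Q=Q_\xi=\sqrt2\,\mathrm{sech}\,y$, with $y=X-\xi$. We write $\langle f,g\rangle=\mathrm{Re}\int\bar fg\,dX$, and $\|\cdot\|_s$ for the $H^s$ norm. Our small parameter $\sigma$ and energy scale $\mu$ are
$$
\sigma=\frac{\gamma_1\eta}{2}=\frac{\gamma_1N}{8},\qquad \mu=\sigma\big(|\cos\delta|+\min(\eta,1)+\sigma\big),
$$
so that $\sigma^2\le\mu\le3\sigma$ for $\sigma\le1$.

Since $|\int_0^Xh|\le2\sigma$, an integration by parts gives
$$
\|hf\|_{-1}\le2\sigma\|f\|_1 . \tag{3}
$$
Two integrations by parts give, for smooth rapidly decaying $\rho$,
$$
\int h\rho=\sigma\cos\delta\,\rho(0)-\tfrac12\sigma\eta\sin\delta\,\rho'(0)-\tfrac14\eta^2\int h\rho''. \tag{4}
$$

Let $L_+=1-\partial_X^2-3Q^2$ and $L_-=1-\partial_X^2-Q^2$. By Weinstein's theorem [15], $\langle L_+f,f\rangle\ge c\|f\|_1^2$ on the real space $Y=\{Q,yQ\}^\perp$, and $\langle L_-g,g\rangle\ge c\|g\|_1^2$ for real $g\perp Q$. Hence the system
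$$
L_+z+\alpha Q+\beta yQ=F,\qquad \langle z,Q\rangle=\langle z,yQ\rangle=0 \tag{5}
$$
has a unique solution $(z,\alpha,\beta)$ for each real $F\in H^{-1}$. Write $z=RF$.

The system depends smoothly on $\xi$ in operator norm, and different $\xi$ are related by translation. So $R:H^{-1}\to H^1$ and its $\xi$-derivatives are uniformly bounded. Also $R$ is symmetric and maps $L^2$ boundedly into $H^2$. By duality it maps $H^{-2}$ boundedly into $L^2$.

Define the effective potential $V(\xi)=V_1+V_2$ by
$$
V_1=-\tfrac12\int hQ^4,\qquad V_2=-\langle hQ^3,\chi\rangle,\qquad \chi=R(hQ^3). \tag{6}
$$
Up to normalization, $V_1$ is the potential of Ref. [3] at fixed width. The new term is the energy gained by deforming the soliton:
$$
V_2=\min_{f\in Y}\big[\langle L_+f,f\rangle-2\langle hQ^3,f\rangle\big]. \tag{7}
$$
Equations (3) and (4) show that $|\partial_\xi^kV_1|\le C_k\mu$ and $|\partial_\xi^kV_2|\le C_k\sigma^2$. Let $\mathcal E$ be the conserved energy of (2) minus the energy of the free soliton at rest.

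**Theorem 1.** For every $K$ there are $\sigma_0,C>0$ with the following property. Suppose $\sigma\le\sigma_0$, $\|\psi(0)\|_0^2=4$ and $\|\psi(0)-Q_{\xi_0}\|_1\le K\sqrt\mu$ for some $\xi_0$. Then there are $C^1$ functions $\xi,\phi,p$ such that, for all $T\in\mathbb R$,
$$
\|\psi-e^{i\phi}Q_\xi\|_1+|p|\le C\sqrt\mu,\qquad V(\xi)\le\mathcal E+C\mu^{3/2}, \tag{8}
$$
$$
|\dot\xi-p/2|\le C\mu,\qquad |\dot p+V'(\xi)|\le C\sqrt\sigma\,\mu . \tag{9}
$$

The true momentum is unsuitable for $p$, because its rate of change contains $h'$. We truncate it in frequency, an idea borrowed from almost conservation laws [16], and then remove an oscillating term.

**Proof.** *Step 1: stability.* While $\psi$ is near the family $e^{i\phi}Q_\xi$, the implicit function theorem gives $C^1$ parameters with
$$
e^{-i\phi}\psi=W=Q+w,\qquad w=f+ig,\qquad \langle f,yQ\rangle=\langle g,Q\rangle=0 .
$$
Norm conservation gives $\langle f,Q\rangle=-\frac12\|w\|_0^2$. Thus $f_\perp=f+\frac18\|w\|_0^2Q$ belongs to $Y$. Expanding energy plus norm and using (3), we find
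$$
\mathcal E=V_1+\big[\langle L_+f_\perp,f_\perp\rangle-2\langle hQ^3,f_\perp\rangle\big]+\langle L_-g,g\rangle+O\big(\|w\|_1^3+\sigma\|w\|_1^2\big). \tag{10}
$$
At $T=0$ this gives $\mathcal E\le C\mu$. Coercivity then gives $\|w\|_1^2\le C(\mu+\sigma\|w\|_1)$. By continuity, the decomposition persists for all time, with $\|w\|_1\le C\sqrt\mu$. The energy inequality in (8) follows from (7) and (10).

*Step 2: modulation equations.* Set $\omega=\dot\phi-1$. We have $|W|^2W=Q^3+3Q^2f+iQ^2g+n$ with $\|n\|_1\le C\mu$. Therefore (2) becomes
$$
f_T=\dot\xi Q'+L_-g+\omega g+r_1,\qquad g_T=-L_+f+hQ^3-\omega(Q+f)+r_2, \tag{11}
$$
where $\|r_{1,2}\|_{-1}\le C\mu$. Differentiating the two orthogonality conditions gives
$$
|\omega|+|\dot\xi|\le C\sqrt\mu,\qquad \dot\xi=-\langle g,Q'\rangle+O(\mu). \tag{12}
$$
Here we used $L_-(yQ)=-2Q'$ and $\langle Q',yQ\rangle=-2$.

*Step 3: truncated momentum.* Let $\Pi$ be the Fourier projection onto $|k|\le\Lambda=\sigma^{-1/2}$, and put $P=\mathrm{Im}\int\bar\psi\,\Pi\psi'$. The functions $(1-\Pi)Q$ and $(1-\Pi)Q^3$ are $O(\sigma^3)$ in every Sobolev norm. Hence
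$$
P=-2\langle g,\Pi(Q+f)'\rangle=2\dot\xi+O(\mu).
$$
Equation (2) gives $\dot P=-2\langle(1+h)|W|^2W,\Pi W'\rangle$. Since $\langle|W|^2W,W'\rangle=0$, the part without $h$ is bounded by
$$
2\|(1-\Pi)(|W|^2W)\|_0\,\|(1-\Pi)W'\|_0\le C\mu/\Lambda .
$$
In the part with $h$, the terms at least quadratic in $w$ are $O(\sigma\Lambda\mu)$, by (3) and $\|\Pi w'\|_1\le\Lambda\|w\|_1$. As $V_1'=2\langle hQ^3,Q'\rangle$, we obtain
$$
\dot P=-V_1'-2\langle\Gamma,f\rangle+O(\sqrt\sigma\mu),\qquad \Gamma=3hQ^2Q'-\Pi(hQ^3)'. \tag{13}
$$

*Step 4: removing the oscillation.* By (3), $\Gamma$ and $\partial_\xi\Gamma$ are $O(\sqrt\sigma)$ in $H^{-1}$, and $\Gamma$ is $O(\sigma)$ in $H^{-2}$. Thus $z=R\Gamma$ satisfies
$$
\|z\|_1+\|\partial_\xi z\|_1\le C\sqrt\sigma,\qquad \|z\|_0\le C\sigma .
$$
Use (11), (12), $\langle Q,z\rangle=0$, $\|f-f_\perp\|_1\le C\mu$ and the symmetry of $R$. They give
$$
\frac{d}{dT}\langle g,z\rangle=-\langle\Gamma,f\rangle+\langle\Gamma,\chi\rangle+O(\sqrt\sigma\mu).
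$$
Define $p=P-2\langle g,z\rangle$. Then $p=2\dot\xi+O(\mu)$ and
$$
\dot p=-V_1'-2\langle\Gamma,\chi\rangle+O(\sqrt\sigma\mu). \tag{14}
$$

*Step 5: identifying the force.* By (5), $hQ^3=(1-\partial_X^2)\chi+m$, where $m=-3Q^2\chi+\alpha Q+\beta yQ$ and $\|m\|_1\le C\sigma$. Differentiate (7) at its minimizer $\chi$. The constraints give $\langle\partial_\xi\chi,\zeta\rangle=-\langle\chi',\zeta\rangle$ for $\zeta=Q$ and $\zeta=yQ$. Therefore
$$
V_2'=6\langle hQ^2Q',\chi\rangle+6\langle QQ',\chi^2\rangle+2\langle\alpha Q+\beta yQ,\chi'\rangle
=6\langle hQ^2Q',\chi\rangle+2\langle m,\chi'\rangle .
$$
On the other hand, $\langle(1-\partial_X^2)\chi,\Pi\chi'\rangle=0$, so
$$
2\langle\Gamma,\chi\rangle=6\langle hQ^2Q',\chi\rangle+2\langle m,\Pi\chi'\rangle .
$$
The two expressions differ by $O(\sigma^2/\Lambda)$. With (14), this proves (9). ∎

## III. Results

### A. Stationary soliton

In this subsection we use the original variables and assume nothing small. A *surface ground state* is a minimizer of $E$ at fixed $N$.

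**Theorem 2.** For every $N>0$ and $\gamma_1>0$ there are $\delta_-\in[-\pi,-\pi/2)$ and $\delta_+\in(0,\pi]$, with $\delta_+-\delta_-\ge\pi$, such that:

(a) For $\delta_-<\delta<\delta_+$, surface ground states exist and form a compact, orbitally stable subset of $H^1$.

(b) There is none for $\delta\notin[\delta_-,\delta_+]$, and none for $\delta=\pm\pi$.

In particular, the medium $1+\gamma_1\theta(x)\sin2x$ of Ref. [3], with $\gamma_1\ne0$ of either sign, has a surface ground state of any given norm if and only if $\gamma_1>0$.

The first two steps below adapt the energy comparison of Ref. [13] to fixed norm. The last two establish the arc structure and nonexistence.

**Proof.** Let $e(\delta)$, $e_{\rm per}$ and $e_0$ be the infima of $E$ at norm $N$ for the interface, the infinite lattice and the uniform medium. Translating test functions into the lattice gives $e(\delta)\le e_{\rm per}$. Averaging over translates of the uniform soliton gives $e_{\rm per}\le e_0<0$.

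*Step 1: compactness.* In any of these media, with infimum $e$, a function of norm $M\in(0,N)$ satisfies
$$
E(u)>(M/N)\,e. \tag{15}
$$
This is trivial if $\int\gamma|u|^4\le0$. Otherwise it follows on multiplying $u$ by $\sqrt{N/M}$.

Suppose $e(\delta)<e_{\rm per}$. A minimizing sequence $u_n$ is bounded in $H^1$; let $u$ be a weak limit. If $u=0$, subtract $u_n(0)e^{-|x|}$, which tends to zero, and split the result at $x=0$. Applying (15) to the two pieces gives $e(\delta)\ge e_{\rm per}$, a contradiction.

So $u$ has norm $M>0$. The Brezis–Lieb splitting [17] and (15) give
$$
e(\delta)\ge E(u)+(1-M/N)\,e(\delta).
$$
By (15) this forces $M=N$, and the convergence is strong in $H^1$. Compactness of minimizing sequences implies orbital stability of the set of minimizers [18].

The same argument, after translations by periods, gives a minimizer $\Phi$ for the infinite lattice. Here vanishing is excluded by $e_{\rm per}<0$. The modulus of any minimizer is again a minimizer, and is a positive solution of
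$$
-u''+\lambda^2u=\gamma u^3,\qquad \lambda^2N=\int u'^2-2E>0 .
$$

*Step 2: existence.* Take $\Phi>0$ for the lattice $1+\gamma_1\sin(2x+\delta)$. Its frequency $\lambda^2$ can be chosen independent of $\delta$, and $\Phi\sim ce^{\lambda x}$ as $x\to-\infty$, with $c>0$. As the integer $n$ tends to infinity,
$$
E\big(\Phi(\cdot-n\pi)\big)-e_{\rm per}
=\frac{\gamma_1}{2}\int_{-\infty}^0\Phi^4(x-n\pi)\sin(2x+\delta)\,dx
=\frac{\gamma_1c^4}{2}e^{-4\lambda n\pi}\left[\frac{2\lambda\sin\delta-\cos\delta}{2+8\lambda^2}+o(1)\right].
$$
Hence $e(\delta)<e_{\rm per}$ whenever $\cos\delta>2\lambda\sin\delta$. This is an open interval of length $\pi$ containing $[-\pi/2,0]$.

*Step 3: a single arc.* Shift $x$ so that the lattice is $1+\gamma_1\sin2x$ and the interface is at $\delta/2$. Then
$$
E(u)=E_{\rm per}(u)+\frac{\gamma_1}{2}\int_{-\infty}^{\delta/2}|u|^4\sin2x\,dx .
$$
On each side of $\delta=0$, this increases with $|\delta|$, strictly if $u>0$. Also, $e(\delta)$ is upper semicontinuous. So $\{\delta:e(\delta)<e_{\rm per}\}$ is a relatively open interval; call its endpoints $\delta_\pm$. If a minimizer exists at some phase, every phase strictly between that one and zero lies in this interval. It remains to exclude $\delta=\pi$.

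*Step 4: nonexistence.* Suppose $u>0$ is a minimizer for $\gamma=1-\gamma_1\theta(x)\sin2x$. On $x\le0$ it coincides with
$$
S(x)=\sqrt2\,\lambda\,\mathrm{sech}[\lambda(x-x_0)]
$$
for some $x_0$. We repeatedly use the identity $\int_0^\infty\rho\sin2x\,dx=-\int_0^\infty\rho'\sin^2x\,dx$. It shows that this integral is positive when $\rho$ decreases to zero.

Continuing the lattice to $x<0$ cannot lower the energy of $u$, because $E(u)\le e_{\rm per}$. Thus $\int_{-\infty}^0S^4\sin2x\,dx\ge0$. This is impossible if $S$ increases on $x<0$, so $x_0<0$. Put
$$
j=\int_0^\infty S^4\sin2x\,dx>0,\qquad q=\int S^4(x+x_0)\cos2x\,dx>0 .
$$
The number $q$ is positive because sech has a positive Fourier transform. The preceding inequality reads $q\sin2x_0\ge j$. Therefore $q\ge j$ and $x_0<-\pi/2$.

Multiply $(S^4)''=16\lambda^2S^4-10S^6$ by $\sin2x$ and integrate over $x>0$:
$$
(4+16\lambda^2)j=2S(0)^4+10\int_0^\infty S^6\sin2x\,dx .
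$$
The last integral is positive, so
$$
q\ge j>\frac{S(0)^4}{2(1+4\lambda^2)} . \tag{16}
$$

Let $D(f)=\int(f'^2+\lambda^2f^2)$, $A=D(S)=\int S^4=\frac{16}{3}\lambda^3$ and $s=D(u)/A$. The equation for $u$ gives $\int\gamma u^4=sA$ and $E(u)+\lambda^2N=sA/2$.

Center $S$ at a maximum of the infinite lattice, and multiply it by the constant $c$ that gives it norm $N$. Its energy is at least $e_{\rm per}\ge E(u)$. Hence
$$
\frac{sA}{2}\le c^2A-\frac{c^4}{2}(A+\gamma_1q)\le\frac{A^2}{2(A+\gamma_1q)} .
$$
Thus $s<1$ and $(1-s)A\ge s\gamma_1q$. The sharp Sobolev inequality $\int u^4\le D(u)^2/A$ [19] now gives
$$
I:=\int(\gamma-1)u^4\ge s(1-s)A\ge s^2\gamma_1q . \tag{17}
$$

Next we bound $I$ from above. Put $b=\tanh(\lambda|x_0|)$. Since $u=S$ on $x\le0$, completing the square in $D$ gives
$$
\int_0^\infty(u'+\lambda u)^2=\int_0^\infty(S'+\lambda S)^2-(1-s)A=\tfrac23\lambda^3(1-b)^3-(1-s)A .
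$$
The left side is nonnegative, so $s\ge7/8$.

We also have $(u'+\lambda u)^2\ge2\lambda(u^2)'$, $S(0)^2=2\lambda^2(1-b^2)$ and $(1-b)/(1+b)\le e^{-\pi\lambda}$. Writing $[\,\cdot\,]_+$ for the positive part, we get
$$
\int_0^\infty[(u^2)']_+\le\tfrac13\lambda^2(1-b)^3\le\epsilon S(0)^2,\qquad \epsilon=\tfrac16e^{-\pi\lambda}.
$$
Since $u(x)^2\le S(0)^2+\int_0^x[(u^2)']_+$, it follows that
$$
I=\gamma_1\int_0^\infty(u^4)'\sin^2x\,dx\le\gamma_1(2\epsilon+\epsilon^2)S(0)^4\le\tfrac{13}{36}\gamma_1e^{-\pi\lambda}S(0)^4 . \tag{18}
$$
Equations (16)–(18) require
$$
\frac{49}{128(1+4\lambda^2)}\le\frac{13}{36}e^{-\pi\lambda}.
$$
This is false, because $49/128>13/36$ and $e^{\pi\lambda}>1+4\lambda^2$. ∎

### B. Reflection and transmission

We return to the scaled variables. Put $\ell=\sigma^{-1/5}$, and launch an exact soliton from the uniform medium:
$$
\psi(0)=e^{i\nu(X-\xi_0)/2}Q_{\xi_0},\qquad -\ell\le\xi_0\le\ln\sigma,\qquad 0<\nu\le K\sqrt\mu .
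$$
Its velocity in the original units is $v=\eta\nu$. Let $V_*=V(\xi_*)$ be the maximum of $V$ on $[\xi_0,\ell]$.

**Theorem 3.** The following hold for sufficiently small $\sigma$, with constants depending only on $K$, and in (c) also on $\kappa$.

(a) If $\nu^2<V_*-C\mu^{3/2}$, then $\xi(T)<\xi_*$ for all time.

(b) If $\nu^2>V_*+C\sigma^{1/5}\mu$, then $\xi$ increases until it reaches $\ell$. Along the way,
$$
\dot\xi^2=\nu^2-V(\xi)+O(\sigma^{1/5}\mu).
$$

(c) Fix $\kappa>0$. Suppose $V(\xi_1)=\nu^2$ for some $\xi_1\in[\xi_0+1,\ell]$, and $\nu^2-V(\xi)\ge\kappa\mu\min(1,\xi_1-\xi)$ on $[\xi_0,\xi_1]$. Then the soliton turns around and returns to $\xi_0$, with $\dot\xi^2=\nu^2+O(\sigma^{3/10}\mu)$.

**Proof.** By parity, $\xi(0)=\xi_0$, and (12) gives $p(0)=2\nu+O(\mu)$. Since $h$ vanishes for $X<0$,
$$
|V_1(\xi_0)|+|V_2(\xi_0)|\le C\sigma e^{4\xi_0}\le C\sigma^5 .
$$
Thus $\mathcal E=\nu^2+V_1(\xi_0)=\nu^2+O(\sigma^5)$. Part (a) follows from (8) and the continuity of $\xi$.

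Let $\mathcal H=p^2/4+V(\xi)$. By (8) and (9),
$$
|\mathcal H(T)-\nu^2|\le C\mu^{3/2}\big(1+\sqrt\sigma\,|T|\big). \tag{19}
$$

For (b), put $\epsilon=C_1\sigma^{1/5}$ and assume $\nu^2\ge V_*+2\epsilon\mu$. While $|\mathcal H-\nu^2|\le\epsilon\mu$ and $\xi\le\ell$, we have $p\ge2\sqrt{\epsilon\mu}$ and $\dot\xi\ge\frac12\sqrt{\epsilon\mu}$. This lasts at most a time $4\ell/\sqrt{\epsilon\mu}$. During that time, (19) is bounded by
$$
C\mu\big(\sqrt\mu+C_1^{-1/2}\sigma^{1/5}\big)\le\epsilon\mu/2
$$
if $C_1$ is large. So the energy condition cannot fail before $\xi$ reaches $\ell$.

For (c), the hypothesis gives $V'(\xi_1)\ge\kappa\mu$. Since $|V''|\le C\mu$, there is a fixed $d\in(0,1)$ with $V'\ge\kappa\mu/2$ on $[\xi_1-d,\xi_1+d]$. For times $O(\ell/\sqrt\mu)$, the error (19) is $O(\sigma^{3/10}\mu)$. During such times $\xi_1+d$ is inaccessible, and $|p|\ge c\sqrt\mu$ on $[\xi_0,\xi_1-d]$.

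The soliton therefore reaches $\xi_1-d$ in a time $O(\ell/\sqrt\mu)$. Beyond that point $\dot p\le-\kappa\mu/4$. As $|p|\le C\sqrt\mu$, it comes back to $\xi_1-d$, with $p<0$, in a time $O(\mu^{-1/2})$. It then returns to $\xi_0$ in a further time $O(\ell/\sqrt\mu)$. ∎

At fixed $N$ and $\gamma_1\to0$, the term $V_2$ is $O(\sigma\mu)$. Theorem 3 then justifies the variational threshold, for narrow solitons as well as broad ones.

### C. Broad soliton

When $\eta$ is small, $\gamma_1$ need not be, and $V_2$ can compete with $V_1$. Set
$$
\tau=\tanh\xi,\qquad J(\tau)=\int_{-1}^\tau(1-r^2)^2dr=\tfrac1{15}(1+\tau)^3(8-9\tau+3\tau^2).
$$

**Theorem 4.** For $\eta\le1$ and small $\sigma$, uniformly in $\xi$ and $\delta$, we have $V=U+O((\eta+\sigma)\mu)$, where
$$
U=\gamma_1\eta\,(2\eta\tau\sin\delta-\cos\delta)(1-\tau^2)^2-\gamma_1^2\eta^2J(\tau). \tag{20}
$$
Consequently, the velocity separating cases (a) and (b) of Theorem 3 is given by
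$$
v_{\rm cr}^2=\eta^2\max_{|\tau|\le1}U, \tag{21}
$$
up to an uncertainty $O\big(\eta^2\mu(\eta+\sigma^{1/5})\big)$ in $v^2$.

**Proof.** For $\rho=Q^4$ we have $\rho(0)=4(1-\tau^2)^2$ and $\rho'(0)=16\tau(1-\tau^2)^2$. Equation (4) shows that $V_1$ is the first term of (20), up to $O(\sigma\eta^2)=O(\eta\mu)$.

For $V_2$, put $G=-\sigma\theta(X)\cos(2X/\eta+\delta)$ and $F=GQ^3$. Then $h=G'+\sigma\cos\delta\,\delta_D$, where $\delta_D$ is the Dirac mass at zero. The primitive of $G$ is $O(\sigma\eta)$. Arguing as for (3), we obtain
$$
\|F\|_0\le C\sigma,\qquad \|F\|_{-1}\le C\sigma\eta,\qquad \|hQ^3-F'\|_{-1}\le C\mu .
$$
Let $z_0=(1-\partial_X^2)^{-1}F'$, so that $\|z_0\|_0\le C\sigma\eta$. The difference $RF'-z_0$ solves system (5) with right sides $3Q^2z_0$, $-\langle z_0,Q\rangle$ and $-\langle z_0,yQ\rangle$. Hence $\|RF'-z_0\|_1\le C\sigma\eta$, and
$$
V_2=-\langle F',z_0\rangle+O(\sigma\mu)=-\|F\|_0^2+\|F\|_{-1}^2+O(\sigma\mu).
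$$
Replacing $\cos^2$ by $1/2$ in $\|F\|_0^2$ costs $O(\sigma^2\eta)$. Thus
$$
V_2=-\frac{\sigma^2}{2}\int_0^\infty Q^6dX+O(\sigma\mu)=-4\sigma^2J(\tau)+O(\sigma\mu).
$$

Finally, $U\le C\sigma^4\mu$ outside $[\xi_0,\ell]$, and $|U|\le C\sigma^4\mu$ at $\xi=\xi_0$. So $V_*=\max U+O((\eta+\sigma)\mu)$, and Theorem 3 gives (21). ∎

We now fix $\gamma_1$ and $\delta$, and let $N\to0$.

*Generic phases.* For $\cos\delta<0$, Eq. (21) gives
$$
v_{\rm cr}^2=\frac{\gamma_1|\cos\delta|}{64}N^3\,(1+o(1)). \tag{22}
$$
At $\delta=\pi$ this is the broad-soliton threshold of Ref. [3], now established for any fixed amplitude. For $\cos\delta>0$, a soliton with $v=cN^{3/2}$ is transmitted for every fixed $c>0$.

*Lattices starting at an extremum.* For $\delta=\pm\pi/2$, write $\gamma=1+a\,\theta(x)\cos2x$ with $a=\pm\gamma_1$. Then
$$
U=\eta^2\big[2a\tau(1-\tau^2)^2-a^2J\big],\qquad
\frac{dU}{d\tau}=\eta^2a(1-\tau^2)\big[(2-a)-(10-a)\tau^2\big].
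$$
For $a\ge2$ the potential decreases from zero. For $a<2$ its only interior maximum is at
$$
\tau_*=\mathrm{sgn}(a)\sqrt{\frac{2-a}{10-a}},\qquad U(\tau_*)=\tfrac8{15}\eta^2\big[a(12-a)\tau_*^3-a^2\big].
$$
The identity
$$
(12-a)^2(2-a)^3-a^2(10-a)^3=32(5a^2-60a+36)
$$
shows that this maximum is positive exactly when $a<a_c$, where
$$
a_c=6-\frac{12}{\sqrt5}\approx0.63 .
$$
The critical velocity is therefore
$$
\boxed{\;v_{\rm cr}^2=\frac{N^4|a|}{480}\left[(12-a)\left(\frac{2-a}{10-a}\right)^{3/2}-|a|\right]\quad(a<a_c).\;} \tag{23}
$$
For $a\ge a_c$, a soliton with $v=cN^2$ is transmitted for every fixed $c>0$.

In both (22) and (23), a fixed ratio $v/v_{\rm cr}>1$ gives transmission for all small $N$. A fixed ratio below one gives permanent exclusion from the far side of the barrier, together with an actual return. Indeed, $V/\mu$ converges uniformly and has bounded second derivative, so it converges in $C^1$. Its limit first reaches each level between zero and its maximum with positive slope. Hence Theorem 3(c) applies.

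The first-order potential alone would give $v_{\rm cr}^2=N^4|a|/(200\sqrt5)$, which grows without bound. Equation (23) agrees with this only as $a\to0$. It vanishes at $a_c$, and it decays like $N^4/(6|a|)$ as $a\to-\infty$.

Moreover, (23) has exactly one maximum for each sign of $a$. To see this, note that
$$
\frac{d}{da}U(\tau_*)=2\eta^2\big[\tau_*(1-\tau_*^2)^2-aJ(\tau_*)\big],\qquad a=\frac{2(1-5\tau_*^2)}{1-\tau_*^2}.
$$
The derivative vanishes precisely when
$$
15\tau_*^4-45\tau_*^3+29\tau_*^2+33\tau_*-16=0 .
$$
The derivative of this quartic, $60\tau^3-135\tau^2+58\tau+33$, is positive on $(0,5^{-1/2})$ and negative on $(-1,-5^{-1/2})$. These are the ranges of $\tau_*$ for $0<a<2$ and $a<0$, respectively. So each sign of $a$ has at most one critical point. It has at least one, because (23) is positive and vanishes at both ends of its range.

A soliton whose velocity lies below the corresponding maximum thus meets **two amplitude thresholds**. A weak lattice transmits it, an intermediate lattice reflects it, and a strong lattice transmits it again. The cause is the ripple $\chi$ that the lattice induces on the soliton. It lowers the energy in proportion to $a^2$, and a sech ansatz cannot represent it.

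The same effect accelerates the transmitted soliton. Since $J(1)=16/15$, Theorem 3(b) gives its velocity at depth $\ell$:
$$
v_{\rm out}^2=v^2+\frac{a^2N^4}{240}+o(N^4).
$$

## IV. Conclusion

We have proved a second-order equation of motion for a slow soliton at the edge of an NOL, with errors uniform in time, and deduced the critical velocity. The variational threshold is correct to leading order for weak lattices, and for broad solitons at fixed phases with $\cos\delta<0$. Near $\delta=\pm\pi/2$ it must be replaced by (21), and at those phases the single amplitude threshold becomes a bounded window of reflection. We have also shown, at every norm and amplitude, that surface ground states occupy one arc of phases. This arc contains $\delta=0$ and excludes $\delta=\pi$.

The dynamical results require $\gamma_1N$ to be small. Exclusion by the barrier holds forever, but transmission is followed only to a depth of $\sigma^{-1/5}$ soliton widths. We have not treated the radiative trapping seen in the simulations of Ref. [3], or computed the endpoints $\delta_\pm$.
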